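\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{A Short Proof that Staged Self-Assembly\\Beats Polyomino Grammars on Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Staged Self-Assembly Beats Polyomino Grammars on Squares}
\institute{}

\maketitle

\begin{abstract}
Winslow (2013) showed that the smallest polyomino context-free grammar for a labeled square with $n$ cells can exceed the smallest staged self-assembly system for it by a factor of $\Omega(n/\log^3{n})$.
We give a short, self-contained proof of this theorem.
The square is defined by a one-line formula, the grammar lower bound comes from the lowest bit in which two integers differ, and the assembly system is read off from a finite automaton.
The system has temperature~1 and a constant number of glues.
The square has only two labels, which answers a question left open by Winslow.
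\end{abstract}

\section{Introduction}

In the tile assembly model of Winfree~\cite{Winfree-1998}, unit squares with glues on their sides stick together to form larger structures.
The \emph{staged} model of Demaine et al.~\cite{Demaine-2008} lets assembly take place in many bins, with the products of some bins poured into others.
A structure built once can then be reused many times, much like a non-terminal symbol of a grammar.
For one-dimensional assemblies and a constant number of glues the analogy is accurate: Demaine, Eisenstat, Ishaque, and Winslow~\cite{Demaine-2011} showed that minimizing the system for a string amounts to minimizing a context-free grammar for it.

Winslow~\cite{Winslow-2013} introduced \emph{polyomino context-free grammars (PCFGs)} and showed that the analogy fails in two dimensions.
The worst-case ratio of the smallest PCFG to the smallest staged system is called the \emph{separation} of PCFGs over staged systems.
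His main theorem is that it is $\Omega(n/\log^3{n})$, even for squares with $n$ cells and a constant number of labels.

That proof, the only one we know of, divides the square into blocks and displays a different integer in each block as a sequence of concentric rings.
The rings are built from twelve families of vertical bars and six families of horizontal slabs, and are arranged using caps and two auxiliary counters.
The grammar lower bound follows a path through the rings using a stack and the Jordan curve theorem, and a separate macrotile simulation reduces the number of glues.
Whether two labels suffice for a nearly linear separation is left open.

In this paper we prove the theorem with two labels and a constant number of glues (Sect.~\ref{sec:separation}), and without rings.
Each bit of a block's integer is drawn as one horizontal and one vertical line.
If the square is shifted by a whole number of blocks, all the integers change by the same amount, so some fixed bit flips in every block.
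The lines of that bit form a grid that no large connected set can avoid, and hence a grammar cannot reuse large pieces.
To assemble the square, we cut it into a single kind of vertical bar and let one automaton list all the bars.

Several ingredients come from earlier work.
Numbered blocks, bars that carry a number and an index, and the charging of each block to a place in the derivation are from~\cite{Winslow-2013}.
Tabs and dents that force correct attachments, the reuse of a few glues along a line, and the assembly of all rows of a counter in one bin are from~\cite{Demaine-2008}.
The link between finite automata and linear assemblies goes back to Winfree, Yang, and Seeman~\cite{Winfree-1999}.
No result of these papers is assumed.
We do not revisit the other bounds of~\cite{Winslow-2013}, which concern single-label shapes and the reverse ratio.

\section{Staged Self-Assembly}
\label{sec:sas}

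We use the model of~\cite{Winslow-2013} at temperature $\tau = 1$.
A \emph{tile} is a non-rotatable unit square with a \emph{label} and with a \emph{glue}, possibly null, on each side.
Adjacent tiles \emph{bond} if their abutting sides have the same non-null glue.
An \emph{assembly} is a finite placement of tiles on the lattice, considered up to translation, whose graph of bonds is connected.
Two assemblies \emph{combine} if they can be placed without overlap and with at least one bond between them, and the result is their union.

A \emph{mixing} closes a set of input assemblies under combination, with unlimited copies of each.
Its \emph{products} are the members of the closure that combine with no member.
A \emph{staged assembly system (SAS)} is a directed acyclic graph of \emph{bins}.
A bin with no incoming edge has a single tile as its product, and every other bin mixes the products of its in-neighbors.
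The \emph{size} of the system is its number of edges.
It \emph{produces} an assembly if some bin has that assembly as its only product.

One observation accounts for most of our mixings.

\begin{lemma}
\label{lem:jigsaw}
Let each of finitely many \emph{target} assemblies be partitioned into assemblies called \emph{parts}.
Suppose that copies of two parts can combine only if the parts belong to the same target and are placed in the relative position they have there.
Then the products of mixing all the parts are exactly the targets.
\end{lemma}

\begin{proof}
By induction, every assembly in the closure is a union of correctly placed parts of one target.
Indeed, when two such unions combine, a bond joins a part of one to a part of the other, and this fixes both the target and the relative position.
For the same reason a complete target combines with nothing, as it would overlap its partner.
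An incomplete union combines with some missing part, because the bond graph of its target is connected.
So each target is assembled, and the targets are the only products.
\qed
\end{proof}

\section{Polyomino Context-Free Grammars}
\label{sec:pcfg}

A \emph{polyomino} is a finite, edge-connected set of labeled lattice cells.
The labels of the tiles of an assembly form its \emph{label polyomino}.

In a \emph{PCFG}, a terminal symbol derives one labeled cell.
Each non-terminal symbol has one rule, which lists symbols together with offsets, and it derives the disjoint union of what these symbols derive, translated by their offsets.
As in~\cite{Winslow-2013}, every symbol derives a polyomino, and in particular a \emph{connected} set.
The grammar $G$ \emph{derives} the polyomino of its start symbol, and its \emph{size} $|G|$ is the total number of symbols on the right-hand sides of its rules.
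We allow rules of any length.

Each node of the derivation tree thus covers a connected set of cells, which its children partition.
Two distinct nodes with the same symbol cover disjoint sets, since in a finite derivation neither is an ancestor of the other.
These two sets are translates of each other, labels included.

\section{PCFG over SAS Separation for Squares}
\label{sec:separation}

Throughout, $a_i$ denotes bit $i$ of the integer $a$, with $a_0$ least significant.
We write $\oplus$ for addition modulo~2, and $[\,\cdot\,]$ for the indicator of a condition.

\subsection{The construction}

Let $b = 2m$ be a positive even integer.
The square $P_b$ is a $2^m \times 2^m$ array of \emph{blocks}, each block is a $b \times b$ array of \emph{pixels}, and each pixel is a $6 \times 6$ array of cells.
All coordinates start from $0$ in the southwest.
The block in column $x$ and row $y$ has \emph{address} $a = x + 2^m y$, and its pixel in row $i$ and column $j$ is called $(a,i,j)$.
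The cell $(u,v)$ in column $u$ and row $v$ of this pixel has label
\[
[u=1]\,a_j \;\oplus\; [v=1]\,a_i \;\oplus\; [u=v=i=j=0].
\]
See Figure~\ref{fig:pixel}.
We call the southwest corner cell of each block a \emph{marker}.
The formula has two immediate consequences:

\begin{enumerate}
\item[(1)] A cell of $P_b$ whose coordinates are both multiples of 6 has label 1 if and only if it is a marker.
\item[(2)] In pixel $(a,i,j)$, the labels of cells $(1,v)$ and $(2,v)$ sum to $a_j$ modulo~2 for every $v$, and the labels of $(u,1)$ and $(u,2)$ sum to $a_i$ modulo~2 for every $u$.
\end{enumerate}

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$w_3$ & $a_j$ & & & & \\ \hline
$w_2$ & $a_j$ & & & & \\ \hline
$w_1$ & $a_j$ & & & & \\ \hline
$w_0$ & $a_j$ & & & & \\ \hline
$a_i$ & $a_i \oplus a_j$ & $a_i$ & $a_i$ & $a_i$ & $a_i$ \\ \hline
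$[i=j=0]$ & $a_j$ & $s_0$ & $s_1$ & & \\ \hline
\end{tabular}
\caption{The labels of pixel $(a,i,j)$.
Blank cells have label 0.
So do the cells named $w_k = (0,2+k)$ and $s_k = (2+k,0)$, which are used for tabs and dents.}
\label{fig:pixel}
\end{figure}

\subsection{Efficient assembly}

We first cut $P_b$ into jigsaw pieces, one per pixel.
The \emph{key} of pixel $(a,i,j)$ is
\[
\kappa_i = a_i + 2\,[i=j] \in \{0,1,2,3\}.
\]
Each pixel with a west neighbor gives its cell $w_{\kappa_i}$ to that neighbor.
Each pixel with $i=0$ and a south neighbor gives its cell $s_{a_j}$ to that neighbor.
The transferred cell is a \emph{tab} of the receiver and leaves a \emph{dent} in the giver.
The resulting connected regions are the \emph{pieces}.

The $b$ pieces in column $j$ of block $a$ form the \emph{bar} $(a,j)$.
Its keys $\kappa_0 \dots \kappa_{b-1}$ determine $a$ and $j$, and the words that arise in this way are exactly those in $\{0,1,2,3\}^b$ with one letter from $\{2,3\}$.
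The bars in row $y$ of blocks form \emph{band}~$y$.

Pieces are joined by six \emph{outer} glues, whose subscripts are read modulo~2:
\begin{itemize}
\item $g_i$ joins piece $i \geq 1$ of a bar to the piece below it;
\item $h_j$ joins the bottom piece of bar $(a,j)$ to its west neighbor, if there is one;
\item $f_y$ joins the southwest piece of band $y \geq 1$ to the piece below it.
\end{itemize}
Each joint is a single bond, placed in row $v=1$ for $h$ and in column $u=1$ for $g$ and $f$.
All other edges on the boundary of a piece are null.
Since $b$ is even, $h_0$ and $h_1$ alternate along an entire band.
So opposite sides of a piece never carry the same glue.

The \emph{type} of a piece consists of its shape, labels, and outer glues, so there are $O(1)$ types.
For each type we use one tile per cell, with a private glue for each pair of adjacent cells.
The pieces, the bars, the bands, and the whole square are now assemblies, made from $O(1)$ tiles and glues in total.

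\begin{lemma}
\label{lem:sas}
There is a $\tau=1$ SAS of size $O(b)$ with $O(1)$ glues that produces an assembly with label polyomino $P_b$.
\end{lemma}

\begin{proof}
We build the pieces, the bars, the bands, and the square, in this order.

\medskip\noindent\textsc{Pieces.}
For each type, mix its tiles in a separate bin.
Only the private glues can bond, so by Lemma~\ref{lem:jigsaw} the piece is the only product.

\medskip\noindent\textsc{Bars.}
Define the \emph{summary} of bar $(a,j)$, where $a = x + 2^m y$, to consist of the bits $a_j$, $(a+2^m)_j$, and $[j=b-1]$, the parities of $j$ and $y$, and the set of sides of the square that the bar touches.
There are $O(1)$ summaries.
Fix one, $\sigma$, that occurs.

The type of piece $i$ of a bar is determined by $i$, the summary, the key $\kappa_i$, and the position of the east tab, if there is one.
(The bit $(a+2^m)_j$ gives the position of the north tab of the top piece.)
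The east tab is given by the key of the east neighbor, which is
\[
a_i + 2\,[i-1=j] \quad\text{if } j<b-1,
\qquad\qquad
(a+1)_i + 2\,[i=0] \quad\text{if } j=b-1.
\]
Consider an automaton that reads a word $\kappa_0 \dots \kappa_{b-1} \in \{0,1,2,3\}^b$ and whose transitions may depend on the position $i$.
It interprets $\kappa_i \bmod 2$ as $a_i$ and $\kappa_i \geq 2$ as $i=j$, and it remembers the following $O(1)$ bits:
\begin{itemize}
\item the previous letter, and the current carries in the sums $a+1$ and $a+2^m$;
\item whether none, one, or more of the letters so far are at least 2, and, once $j$ has been reached, the values $a_j$, $(a+2^m)_j$, $j \bmod 2$, $[j=0]$, and $[j=b-1]$;
\item the parity $a_m$ of $y$, once read, and for each of $x$ and $y$, whether its bits so far are all 0 and whether they are all 1.
\end{itemize}
The first item lets it output the type of piece $i$ upon reading $\kappa_i$, on the assumption that the summary is $\sigma$.
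The other two let it accept exactly the key words of bars whose summary is $\sigma$.

Draw the automaton as a graph with layers $0,\dots,b$, with one node per memory state in each layer and with each transition labeled by its output.
Delete all nodes and edges that lie on no accepting run.
The graph has $O(b)$ edges.
Every path from the start node spells a \emph{stack} of pieces that is the bottom portion of a bar, and the paths to layer $b$ spell exactly the bars with summary $\sigma$.

Layer by layer, we give each node $q$ other than the start node a bin whose products are the stacks spelled by the paths to $q$.
For a node in layer 1, pour together the bins of the pieces on its incoming edges.
For an edge from $p$ in layer $i \geq 1$ to $q$, labeled $\pi$, mix the bin of $p$ with the bin of $\pi$ in a new bin, and pour the result into the bin of $q$.

In all these bins the parities of $j$ and $y$ are fixed by $\sigma$.
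So west-facing and east-facing $h$ glues differ, south-facing and north-facing $f$ glues differ, and none of them bond.
In the bin of an edge, the only exposed south-facing $g$ glue is $g_i$ on $\pi$.
It matches the top of every stack from $p$, but not the top of $\pi$.
Hence the products are those stacks, each extended by one copy of $\pi$.
In the bin of a node, no south-facing $g$ glue is exposed and nothing combines.
Doing this for every $\sigma$ yields all the bars, using $O(b)$ edges.

\medskip\noindent\textsc{Bands.}
Mix all bars with $y$ even in one bin, and all bars with $y$ odd in another.
The $f$ glues still cannot bond.
So two bars can combine only through an $h$ glue, which places one bar $B$ directly east of the other bar $A$, with their bottom rows aligned.
As they carry these glues, $A$ has an east neighbor $A'$ in the square and $B$ has a west neighbor.
The east tabs of $A$ spell the keys of $A'$, and the west dents of $B$ spell the keys of $B$.
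To avoid overlap each tab must lie in a dent, so $B$ and $A'$ have the same keys and $B = A'$.
By Lemma~\ref{lem:jigsaw}, the products are the bands.

\medskip\noindent\textsc{The square.}
Mix the two bins of bands.
Only $f$ glues are exposed, so two bands can combine only with one, $y'$, directly above the other, $y$, and their west ends aligned.
Along the first block, the north tabs of band $y$ spell the address $2^m(y+1)$ and the south dents of band $y'$ spell the address $2^m y'$.
Avoiding overlap forces $y' = y+1$.
By Lemma~\ref{lem:jigsaw}, the square is the only product.

\medskip
The steps other than the bars use $O(1)$ edges, so the total size is $O(b)$.
\qed
\end{proof}

Every mixing above has a finite closure, so the system also produces the square uniquely in the stricter sense of~\cite{Demaine-2008}.

\subsection{The grammar lower bound}

\begin{lemma}
\label{lem:rigid}
Let $Q$ be a connected set of cells of $P_b$ containing at least two markers, and let $t \in (6\mathbb{Z})^2$.
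If translation by $t$ maps each cell of $Q$ to a cell of $P_b$ with the same label, then $t = 0$.
\end{lemma}

\begin{proof}
By~(1), the translation maps the markers of $Q$ to markers.
So $t = 6b\,(t_x,t_y)$ for integers with $|t_x|, |t_y| < 2^m$.
It therefore maps each cell of $Q$ in pixel $(a,i,j)$ to the corresponding cell of pixel $(a+d,i,j)$, where $d = t_x + 2^m t_y$.

Suppose $t \neq 0$.
Then $0 < |d| < 2^b$, so the largest power $2^k$ dividing $d$ has $k < b$.
Adding $d$ flips bit $k$ of every address.

Take a path in $Q$ between two markers.
If the markers differ in their first coordinate, then the path crosses the full width of a column of blocks.
So it steps between the cells $(1,v)$ and $(2,v)$ of some pixel $(a,i,k)$.
By~(2), the labels of these cells sum to $a_k$, while the labels of their images sum to $(a+d)_k \neq a_k$, a contradiction.
If the markers differ in their second coordinate, the same argument applies to the cells $(u,1)$ and $(u,2)$ of some pixel $(a,k,j)$.
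\qed
\end{proof}

\begin{lemma}
\label{lem:pcfg}
Every PCFG $G$ deriving $P_b$ has $|G| \geq 2^b/36$.
\end{lemma}

\begin{proof}
Call a node of the derivation tree \emph{heavy} if it covers at least two markers.
Each non-terminal occurs at no more than 36 heavy nodes.
Otherwise two of these occurrences would have positions congruent modulo~6 in both coordinates, contradicting Lemma~\ref{lem:rigid}.
So the heavy nodes have at most $36\,|G|$ children in total.

The root is heavy and the leaves are not.
For each of the $2^b$ markers, take the first non-heavy node on the path from the root to that marker.
This node is a child of a heavy node and covers no other marker.
Hence $2^b \leq 36\,|G|$.
\qed
\end{proof}

\begin{theorem}
For squares with two labels, PCFGs have separation $\Omega(n/\log^3{n})$ over $\tau=1$ SASs, even if the SASs are restricted to $O(1)$ glues.
\end{theorem}

\begin{proof}
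The square $P_b$ has $n = 36\,b^2 2^b$ cells, so $b = \Theta(\log{n})$.
By Lemma~\ref{lem:sas} it has a SAS of size $O(\log{n})$ with $O(1)$ glues.
By Lemma~\ref{lem:pcfg} every PCFG for it has size at least $n/(36b)^2 = \Omega(n/\log^2{n})$.
The ratio is $\Omega(n/\log^3{n})$.
\qed
\end{proof}

As in~\cite{Winslow-2013}, there is one example for each even $b$.
Consecutive sizes differ by a factor of at most 16, so the bound holds for every large $n$ when the worst case is taken over squares with at most $n$ cells.

\section{Conclusion}

Two labels are the fewest possible in the theorem, since a single-label square has a PCFG of size $O(\log{n})$ by repeated doubling.
The separation is also at most $O(n)$, since one rule can list every cell.
Of the three logarithmic factors between these bounds, two come from the area of a block and one from the size of the assembly system.
We do not know how many of them are necessary.

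\end{document}
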